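\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{nonumbertheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sh}{\mathfrak{s}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\tp}{\mathsf{p}}
\newcommand{\aA}{\mathsf{A}}
\newcommand{\aB}{\mathsf{B}}
\newcommand{\aC}{\mathsf{C}}
\newcommand{\dup}{d^{\mathrm{up}}}
\newcommand{\dlo}{d^{\mathrm{low}}}

\title{Undecidable submonoid membership in a hyperbolic limit group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a hyperbolic limit group containing a finitely generated submonoid with undecidable membership problem. Starting from a free group, we amalgamate twice along cyclic subgroups and obtain a group $G$ with a rational subset $R$ and an element $g$ for which $\{m\geq 0 : g^m\in R\}$ is not recursive. The submonoid lies in the free product of $G$ with a free group. The first amalgamation forces certain paths to run around binary trees. The second lets these paths test their own lengths, which is enough to simulate a Turing machine.
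\end{abstract}

\tableofcontents

\section{Introduction}

A subset of a group $G$ is called \emph{rational} if it consists of the values of the accepting paths of a finite automaton whose transitions are labelled by elements of $G$. Finitely generated subgroups and submonoids are rational, as are their cosets and products. When membership in subgroups of $G$ is decidable, it is natural to ask whether this extends to submonoids and rational subsets.

It does for free groups, by a theorem of Benois \cite{Ben69}, and decidability of rational subset membership passes to graphs of groups with finite edge groups \cite{KSS07}. Lohrey and Steinberg \cite{LS08} showed that submonoid membership is undecidable in the right-angled Artin group of the path on four vertices, although subgroup membership is decidable there. Gray \cite{Gra20} used this to obtain a one-relator example. These groups are not hyperbolic. The hyperbolic examples that we know from the literature come from the construction of Rips \cite{Rip82} and are not locally quasi-convex. See \cite{Loh15} for a survey, and \cite{FG25,ABDFR26} for recent positive results on submonoids of surface groups.

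We are concerned with \emph{limit groups}, the finitely generated groups discriminated by a free group. Their subgroups behave much like those of free groups. Finitely generated subgroups are relatively quasi-convex \cite{Dah03}, and they and their finite products are separable \cite{Wil08,MM22}. Bumagin and Macdonald \cite{BM13} proved effective coherence for limit groups and, more generally, for finitely generated groups discriminated by a locally quasi-convex torsion-free hyperbolic group. The following question has, to our knowledge, remained open.

\begin{problem}\label{Prob:Main}
Are the submonoid and rational subset membership problems decidable in every limit group?
\end{problem}

We answer both parts negatively, with a hyperbolic group and a fixed submonoid.

\begin{nonumbertheorem}
There is a hyperbolic limit group $G$ with the following properties.
\begin{enumerate}[(i)]
\item There are a rational subset $R\subset G$ and an element $g\in G$ such that $\{m\geq0 : g^m\in R\}$ is not recursive (Theorem~\ref{Thm:Rational}).
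\item For some $r$, the hyperbolic limit group $G\ast F_r$ has a finitely generated submonoid with undecidable membership problem (Theorem~\ref{Thm:Submonoid}).
\end{enumerate}
\end{nonumbertheorem}

The group $G$ is a double, along finitely many cyclic subgroups, of a group $K$, and $K$ is an amalgam of free groups along one cyclic subgroup. Both rounds are used in the proof. We make no claim about surface groups, or about graphs of free groups with cyclic edge groups.

Our starting point is the method of \cite{BM13}. There, a path is read through a graph of groups one vertex group at a time, with an element of the cyclic edge group carried from each vertex to the next. The question passed from one level of the hierarchy to the next is which powers of a given element can be read. For a coset of a subgroup, the exponents that can be read form an arithmetic progression. We pass the same question along the hierarchy for paths in an automaton, and arrange that the exponents form a sparse set $S$. If a path travels $u+v$ steps along an axis, and $u+v$ must lie in $S$, then $u$ can determine $v$. The path can thus carry an arbitrarily large integer. The sparse set is in turn produced by paths that carry smaller integers. This self-reference is similar in spirit to the fixed-point tilings of \cite{DRS12}.

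The main difficulty is that a finite automaton cannot remember where it is in such a recursion, so the group must rule out every unintended path. In \S\ref{Sec:Routes} we construct $K$ and a system of paths whose returns we can classify (Theorem~\ref{Thm:Reading}). In \S\ref{Sec:Undecidable} we set up the recursion and realize it in $G$.

\section{Routes in an amalgam of free groups}\label{Sec:Routes}

\subsection{Pages and bindings}

We use the Farey tessellation, with vertex set $\mathbb{Q}\cup\{\infty\}$. Give the edge from $\infty$ to $i\in\Z$ the \emph{position} $i$ at $\infty$, and transport this numbering to the other vertices by $\mathrm{PSL}_2(\Z)$. Differences of positions are then well defined. Two edges at a vertex lie in a common triangle exactly when their positions differ by $1$. An edge has two \emph{sides}, each a closed half-plane. At an end of the edge, a side has \emph{sign} $+1$ if it contains the edges of higher position, and $-1$ otherwise. A side has opposite signs at the two ends.

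Let $F$ be the commutator subgroup of $\mathrm{PSL}_2(\Z)$. It is free of rank two, it is transitive on vertices, and it acts freely on directed edges with finitely many orbits. The stabilizer of $\infty$ is the malnormal subgroup generated by $c:z\mapsto z+6$.

Let $\mathcal{C}$ be a finite set of \emph{colours}, and let $V$ be the vector space over $\Z/2$ with basis $\{e_\gamma:\gamma\in\mathcal{C}\}$. Define $K$ to be the amalgamated product of copies $F_v$ of $F$, one for each $v\in V$, over the common subgroup $\langle c\rangle$. Its Bass--Serre tree has two kinds of vertices: \emph{pages} $kF_v$ and \emph{bindings} $k\langle c\rangle$. Each page carries a copy of the Farey tessellation, whose vertices we identify with the adjacent bindings. A binding lies in exactly one page $kF_v$ for each $v\in V$, and positions can be compared between these pages. A page is \emph{even} or \emph{odd} according to the sum of the coordinates of $v$. We call the whole structure the \emph{book}.

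An \emph{arc} is a directed edge in a page. A \emph{crossing} of colour $\gamma$ consists of an arc ending at a binding and an arc starting at that binding, in pages whose vectors differ by $e_\gamma$. Its \emph{twist} is the position of the arc in the odd page minus that of the arc in the even page. A \emph{curve} is a bi-infinite sequence of arcs in which consecutive arcs form crossings. A curve projects to a geodesic of the Bass--Serre tree and is determined by this directed geodesic.

\subsection{Frames and shapes}

Each colour will have a \emph{class} in $\{\tf,\tp\}\times\{0,1\}$, consisting of a \emph{letter} and a \emph{bit}. A \emph{framed curve} $\lambda$ is a curve with the following additional data:
\begin{enumerate}[(i)]
\item a \emph{type} $\tf$ or $\tp$, and a bit $h(\lambda)$;
\item an \emph{index} $j(x)\in\Z/6$ for each crossing $x$, increasing by $1$ along the curve;
\item a \emph{future side} and a \emph{past side}, possibly equal, for each arc.
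\end{enumerate}
At each crossing $x$, the two future sides must have the same sign $\phi(x)$, and the two past sides the same sign $\pi(x)$. Both signs then alternate along $\lambda$, so $\varepsilon(\lambda)=\phi(x)\pi(x)$ does not depend on $x$. We require the class $\kappa_j(\lambda)$ and the twist of a crossing to depend only on its index $j$. Twists must lie in $\{0,\pm2\}$ and must vanish unless $j\in\{1,2\}$.

The \emph{frame} of $\lambda$ records its type and bit and, for each index, the two signs, the class, the twist and the parity of the page being left. There are finitely many frames. The arcs following crossings of index $0,1,2$ are called $\aA$-, $\aB$- and $\aC$-arcs. An arc is \emph{late} if it is an $\aA$-arc or a $\aB$-arc of type $\tf$. It is \emph{early} if it is a $\aC$-arc or a $\aB$-arc of type $\tp$. No arc is both.

\subsubsection*{Pairs}

Let $x$ and $y$ be crossings of framed curves $\lambda$ and $\mu$. Suppose that they lie at the same binding, have the same class, and leave pages of opposite parity. The \emph{upper arcs} of $(x,y)$ are the arc of $\lambda$ ending at $x$ and the arc of $\mu$ starting at $y$. The other two arcs are the \emph{lower arcs}. Let $\dup$ be the position of the upper arc of $\mu$ minus that of $\lambda$, and define $\dlo$ similarly. We consider four \emph{kinds} of pairs $(x,y)$.
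\begin{itemize}
\item[L1.] $j(y)=1$, $\mu$ has type $\tf$, and $\dup=\dlo=\phi(x)=\phi(y)$.
\item[L2.] $j(x)=3$, $j(y)=1$, $\mu$ has type $\tp$, $\dlo=\phi(x)=\phi(y)$, and $\dup=\pi(y)=-\pi(x)$.
\item[R1.] $j(x)=2$, $\lambda$ has type $\tp$, and $\dup=\dlo=-\pi(x)=-\pi(y)$.
\item[R2.] $j(x)=2$, $j(y)=0$, $\lambda$ has type $\tf$, $\dlo=-\pi(x)=-\pi(y)$, and $\dup=\phi(y)=-\phi(x)$.
\end{itemize}
The first two kinds are \emph{left} and the other two are \emph{right}. We require in addition that
\begin{align}
\kappa_0(\mu)&=(\tf,h(\lambda)), & \varepsilon(\mu)&=(-1)^{j(x)}\varepsilon(\lambda) &&\text{for left pairs},\label{Eqn:Left}\\
\kappa_3(\lambda)&=(\tp,h(\mu)), & \varepsilon(\lambda)&=-(-1)^{j(y)}\varepsilon(\mu) &&\text{for right pairs}.\label{Eqn:Right}
\end{align}
A pair always comes with a specified kind. It is \emph{matched} if $x$ and $y$ join the same two pages. The \emph{shape} of a pair consists of its kind, the two frames and the two indices. Colours enter only through their classes, so the shapes form a finite set that can be defined before $\mathcal{C}$ is chosen.

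There is a \emph{duality} which exchanges left and right. It reverses all curves, exchanges $x$ with $y$, future with past and $\tf$ with $\tp$, and replaces $j$ by $3-j$.

\begin{lemma}\label{Lem:Apex}
To each shape $\sh$ one can assign an \emph{apex frame} and shapes $\sh_1,\sh_2$ with the following property. Let $(x,y)$ have shape $\sh$, with lower arcs $\sigma$ on $\lambda$ and $\tau$ on $\mu$ lying in one page. Let $\rho$ be the third edge of their triangle, directed from the head of $\sigma$ to the tail of $\tau$. Let $\nu$ have the apex frame and have $\rho$ as a $\aB$-arc. Denote by $x_1,y_1,x_2,y_2$ the crossings at the head of $\sigma$, the tail of $\rho$, the head of $\rho$ and the tail of $\tau$. Then:
\begin{enumerate}[(i)]
\item $(x_1,y_1)$ has shape $\sh_1$ and $(x_2,y_2)$ has shape $\sh_2$;
\item these have kinds L1, R2 if $\sh$ is left, and L2, R1 if $\sh$ is right;
\item $h(\nu)$ differs from the bit of the class of $x$.
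\end{enumerate}
\end{lemma}

\begin{proof}
By duality we may assume that $\sh$ is left. Since $\dlo=\phi(x)=\phi(y)$, the triangle lies on the future side of $\sigma$, and the future side of $\tau$ faces away from it. Give $\nu$ type $\tf$ and the bit required by (iii), and let the future side of $\rho$ face away from the triangle. This gives the conditions on $\phi$ and $\dup$ in L1 for $(x_1,y_1)$ and in R2 for $(x_2,y_2)$.

Choose the past side of $\rho$ so that $\pi(x_2)=\pi(y_2)$, and choose the twists of $y_1$ and $x_2$ to give the required values of $\dlo$. The twist of $y_1$ equals that of $x_1$. The twist of $x_2$ is $0$ or $\pm2$, because $y_2$ has index $0$ and hence twist $0$. Give $y_1$ the class of $x_1$, and $x_2$ the class of $y_2$. Put
\[
\kappa_0(\nu)=(\tf,h(\lambda)),\qquad \kappa_3(\nu)=(\tp,h(\mu)),\qquad \kappa_4(\nu)=\kappa_5(\nu)=(\tf,0).
\]
We have $\varepsilon(\nu)=-\varepsilon(\mu)=(-1)^{j(x_1)}\varepsilon(\lambda)$, so \eqref{Eqn:Left} holds for $(x_1,y_1)$ and \eqref{Eqn:Right} holds for $(x_2,y_2)$. All choices depend only on $\sh$.
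\end{proof}

We use the same classes at indices $4$ and $5$ when $\sh$ is right. Note that
\begin{equation}\label{Eqn:Own}
\kappa_2(\nu)=(\tf,h(\lambda))\ \text{ if $\sh$ is left},\qquad \kappa_1(\nu)=(\tp,h(\mu))\ \text{ if $\sh$ is right}.
\end{equation}
The construction can also be read backwards. Suppose that pairs of shapes $\sh_1$ and $\sh_2$ occur at the two ends of a $\aB$-arc $\rho$, and that their other upper arcs lie in the page of $\rho$. Then these two arcs form a triangle with $\rho$, and are the lower arcs of a pair of shape $\sh$.

\subsection{Lines, chords and routes}

Throughout, $\N$ contains $0$.

\begin{definition}\label{Def:Grammar}
A \emph{grammar} consists of a finite set of subsets of $\N^2$, called \emph{states}, and a finite set of non-empty sets of positive integers, called \emph{guards}. The states must include $\N^2$ and the sets
\[
\hat U_k=\{(n+k,1):n\in U\}\qquad(U\text{ a guard},\ 0\leq k\leq5).
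\]
A \emph{rule} is any tuple $(q;q_1,q_2;U)$, where $q,q_1,q_2$ are states and $U$ is a guard or $\N$, such that
\[
(b,u)\in q_1,\quad (v,a)\in q_2,\quad u+v+1\in U\quad\Longrightarrow\quad (b+1,a+1)\in q.
\]
The rule is \emph{free} if $U=\N$, and \emph{guarded} otherwise.
\end{definition}

Fix a grammar. We take $\mathcal{C}$ to consist of the \emph{labels} $(\sh,q)$, with $\sh$ a shape and $q$ a state, the \emph{tags} $(\sh,r)$, with $r$ a rule, and one further colour $\star$. Tags and $\star$ have class $(\tf,0)$. A label has class $(\tf,h(\lambda))$ if $\sh$ is left and $(\tp,h(\mu))$ if $\sh$ is right, where $\lambda$ and $\mu$ are the first and second frames of $\sh$.

Let $r=(q;q_1,q_2;U)$ be a rule. A \emph{line} with tag $(\sh,r)$ is a curve with the apex frame of $\sh$ whose colours are periodic, as follows.
\[
\begin{array}{c|cccccc}
\text{index}&0&1&2&3&4&5\\ \hline
\sh\text{ left}&(\sh_1,q_1)&\gamma&(\sh,q)&(\sh_2,q_2)&(\sh,r)&\star\\
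\sh\text{ right}&(\sh_1,q_1)&(\sh,q)&\gamma&(\sh_2,q_2)&(\sh,r)&\star
\end{array}
\]
Here $\gamma$ is any colour of the class prescribed by the frame. The other colours have the correct classes by construction. The line is free, or guarded by $U$, according as $r$ is. From now on, a crossing means a crossing together with a line containing it.

\begin{lemma}\label{Lem:Lines}
The group $K$ acts freely on crossings, with finitely many orbits. The stabilizer of a line is infinite cyclic and is the centralizer of each of its non-trivial elements. Distinct lines have stabilizers with trivial intersection.
\end{lemma}

\begin{proof}
A line is determined by one arc, the index following that arc, the tag and $\gamma$. This gives the first statement. It also shows that the stabilizer of a line acts freely on it by translations, with finitely many orbits of crossings.

In the sequence of colours of a line, two consecutive colours that are not labels occur only at indices $4,5$. So the undirected geodesic in the Bass--Serre tree determines the direction, the indices, the tag and $\gamma$, and hence the line. This geodesic is the axis of each non-trivial element of the stabilizer, and the remaining statements follow.
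\end{proof}

A \emph{chord} is a pair $(x,y)$ of crossings whose shape is recorded in the colours. For a left pair, this means that its shape is the one in the colour of index $0$ on the line of $y$. For a right pair, it must be the one in the colour of index $3$ on the line of $x$. That colour is the \emph{label} of the chord, and its second entry is the \emph{state} of the chord. A \emph{leaf} is a matched chord whose state contains $(0,0)$.

A \emph{route} is a finite sequence of crossings in which each step either follows one arc forwards along a line, or passes from $x$ to $y$ for a leaf $(x,y)$. Thus a leaf is a U-turn at a binding. An \emph{excursion} is a route with at least one step whose first and last crossings, and no others, lie at a given binding. Since we are in a tree, the last crossing of an excursion leaves the page that the first one enters.

\begin{definition}
We define \emph{regular} excursions and their \emph{widths} recursively. A leaf is regular, with widths $(0,0)$. An excursion from $x$ to $y$ of the form $\sigma W_1\rho W_2\tau$ is regular if the following hold:
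\begin{enumerate}[(i)]
\item $\rho$ is a $\aB$-arc of a line with tag $(\sh,(q;q_1,q_2;U))$, called its \emph{apex line};
\item $W_1,W_2$ are regular excursions whose ends form matched chords with labels $(\sh_1,q_1)$ and $(\sh_2,q_2)$;
\item $(x,y)$ is a chord with label $(\sh,q)$.
\end{enumerate}
If $W_1$ and $W_2$ have widths $(b,u)$ and $(v,a)$, the excursion has widths $(b+1,a+1)$.
\end{definition}

The widths count the arcs before the first leaf and after the last leaf. The excursion above follows its apex line for exactly $u+v+1$ consecutive arcs. The chord $(x,y)$ itself need not be matched.

\subsection{Reading a route}

Besides regular excursions there are unintended ones, which we will show cannot be used. An excursion from $x$ to $y$ is a \emph{switch} if its first arc is early, its last arc is late, and one of the following holds.
\begin{itemize}
\item[S1.] The class of $x$ has letter $\tp$ and the class of $y$ has letter $\tf$.
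\item[S2.] Both classes have letter $\tf$ and their bits differ. Also $j(x)=2$ with $\varepsilon=1$, and either $j(y)=1$, or $j(y)=2$ with $\varepsilon=-1$.
\item[S3.] Both classes have letter $\tp$ and their bits differ. Also $j(y)=1$ with $\varepsilon=1$, and either $j(x)=2$, or $j(x)=1$ with $\varepsilon=-1$.
\end{itemize}
Here $\varepsilon$ refers to the line of the crossing in question.

\begin{theorem}\label{Thm:Reading}
Every excursion is regular or is a switch.
\end{theorem}

Call a crossing \emph{late} if the arc following it is late. The list of kinds gives the following observation.
\begin{itemize}
\item[$(*)$] No switch starts at a late crossing. A chord starting at a late crossing has kind L1 and ends at a late crossing. It preserves $\phi$ and adds $\phi$ to the position, in pages of both parities.
\end{itemize}

\subsubsection*{Detours}

A \emph{detour} from a page $X$ is a route that starts at a crossing leaving $X$, ends at a crossing entering $X$, and contains no arc of $X$. It is a concatenation of excursions at one binding.

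\begin{lemma}\label{Lem:Detour}
If each excursion in this decomposition of a detour is regular or a switch, then all of them are regular.
\end{lemma}

\begin{proof}
A switch ends at the head of a late arc, that is, at index $1$, or at index $2$ on a line of type $\tf$. A chord starting there has kind L1 or R2, so it ends at a late crossing. By $(*)$, no switch can follow it. Hence the switches in the detour are consecutive.

Suppose that there is a switch. Chords preserve classes, and no switch changes the letter $\tf$ to $\tp$. Two switches of kind S2 cannot be consecutive, and the same holds for S3. So either there is a switch of kind S1, or there is exactly one switch. In both cases there is a switch such that no class occurs both before and after it.

The sum of the vectors $e_\gamma$ over the crossings of the detour is zero, since the detour starts and ends in $X$. The sum over the crossings preceding our switch involves different basis vectors from the rest, so it is zero too. The switch therefore begins with an arc of $X$, which is a contradiction.
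\end{proof}

\subsubsection*{Ascents and descents}

A \emph{marked arc} is an arc together with a frame and a place in that frame. It has a future side, a past side, and a class at each end. A \emph{descent} from a marked arc $\sigma$ is a passage to a late marked arc $\sigma'$ such that:
\begin{enumerate}[(i)]
\item $\sigma'$ is another edge of the triangle on the future side of $\sigma$, and the future side of $\sigma'$ faces away from this triangle;
\item $\sigma$ and $\sigma'$ have the same class at their common end;
\item the class of $\sigma'$ at its other end is $(\tf,h)$, where $h$ is the bit of the frame of $\sigma$.
\end{enumerate}
An \emph{ascent} is the dual notion. In a sequence of descents the future half-planes are nested. So a vertex that is dropped never reappears, and a vertex keeps its class for as long as it is retained.

Let $\sigma_0,\ldots,\sigma_n$ be successive arcs of a route in a page $X$, separated by detours whose excursions are all regular. Each crossing at which one of these excursions starts or ends has one arc in a page with the parity of $X$. Copy this arc, with its marking, to the same position in $X$. We obtain a sequence of marked arcs of $X$ from $\sigma_0$ to $\sigma_n$. Consecutive terms are copies of the upper arcs or of the lower arcs of a chord, and within a detour these two cases alternate. We speak of \emph{upper moves} and \emph{lower moves}.

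\begin{lemma}\label{Lem:Page}
This sequence of moves can be grouped into ascents from $\sigma_0$ to a marked arc $z'$, then at most one \emph{junction} from $z'$ to $z''$, then descents from $z''$ to $\sigma_n$. If there is no junction, then $z'=z''$. A junction is an upper move of kind L2 or R2. Each ascent or descent is one of the following:
\begin{enumerate}[(i)]
\item a single move, whose chord lies at the common end of the two arcs;
\item a \emph{triangle move}, formed by upper moves of shapes $\sh_1,\sh_2$ at the two ends of a $\aB$-arc $\sigma_i$ whose tag has shape $\sh$. The common end is then the tail of the first arc and the head of the second.
\end{enumerate}
If $\sigma_0$ is late, there are no ascents and no junction of kind L2.
\end{lemma}

\begin{proof}
Upper L1 moves, upper R2 moves and lower left moves end at late arcs. The remaining moves, namely upper R1, upper L2 and lower right, start at early arcs. So all moves of the second family precede all moves of the first, and the second family is absent if $\sigma_0$ is late.

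A lower left move is a descent by \eqref{Eqn:Left}. An upper L1 move is a descent by \eqref{Eqn:Own}, since the shape of its chord is recorded on the second line. An upper R2 move starts at a $\aB$-arc of type $\tf$. If it is not the first move of its family, it therefore follows an upper L1 move. Two consecutive upper moves belong to different detours, so the arc between them is some $\sigma_i$. Their shapes are the shapes $\sh_1,\sh_2$ recorded on its line. By the remark after Lemma~\ref{Lem:Apex}, their composite acts as a lower move of the left shape $\sh$, and so it is a descent.

Thus the first family consists of descents, possibly preceded by one upper R2 move. Dually, the second consists of ascents, possibly followed by one upper L2 move. These two extra moves cannot both occur, since the $\aB$-arc between them would have both types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Reading}]
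We use induction on the length. Consider an excursion from $x$ to $y$ at a binding $u$ that is not a leaf. It consists of arcs $\sigma_0,\ldots,\sigma_n$ of one page $X$, separated by detours at bindings other than $u$. The tail of $\sigma_0$ and the head of $\sigma_n$ are $u$. By induction and Lemma~\ref{Lem:Detour}, we may apply Lemma~\ref{Lem:Page}.

None of the chords involved lies at $u$. So an ascent or descent whose two arcs both contain $u$ is a triangle move, from an arc with tail $u$ to an arc with head $u$. There are four cases.

\emph{Case 1: $u$ is an end of both $z'$ and $z''$.} There is no junction, since its chord would lie at $u$. All ascents and descents retain $u$, so there is exactly one, and it is a triangle move. The excursion is therefore $\sigma_0W_1\sigma_1W_2\sigma_2$, where each detour $W_i$ is a single regular excursion. Its ends join $X$ to one other page, so they form a matched chord. Let the line of $\sigma_1$ have tag $(\sh,(q;q_1,q_2;U))$. Then $(x,y)$ has shape $\sh$.

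Suppose that $\sh$ is left; the other case is dual. The chord of $W_2$ joins a crossing of colour $(\sh,q)$ to the crossing of index $0$ preceding $y$. Since this chord is matched, that crossing also has colour $(\sh,q)$. Hence $(x,y)$ is a chord with label $(\sh,q)$, and the excursion is regular.

\emph{Case 2: $u$ is an end of neither $z'$ nor $z''$.} Then $u$ is introduced by a descent, so the class of $y$ has letter $\tf$ and $\sigma_n$ is late. Dually, the class of $x$ has letter $\tp$ and $\sigma_0$ is early. This is a switch of kind S1.

\emph{Case 3: $u$ is an end of $z'$ only.} There is a junction, and $u$ is the tail of $z'$. Every ascent retains $u$ and would end at an arc with head $u$, so there are none, and $z'=\sigma_0$. The vertex $u$ is opposite $z''$ in the triangle containing $z'$ and $z''$. Since $u$ is reached by descents, this triangle lies on the future side of $z''$, and $u$ is introduced by the first descent. This rules out kind R2, so the junction has kind L2. In particular $\sigma_0$ is a $\aC$-arc and $j(x)=2$.

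Let $\nu$ be the line from which $z''$ was copied. The class of $y$ is $(\tf,h(\nu))$. The shape of the junction is recorded on $\nu$, so Lemma~\ref{Lem:Apex}(iii) shows that the class of $x$ has the other bit. If its letter is $\tp$, we have a switch of kind S1.

Suppose that its letter is $\tf$. By L2, the past side of $z''$ faces away from the triangle. So $\varepsilon(\nu)=-1$, and the line of $x$ has $\varepsilon=1$ by \eqref{Eqn:Left}. If $\sigma_n$ is an $\aA$-arc, then $j(y)=1$. Otherwise $\sigma_n$ is a $\aB$-arc, reached by an upper L1 move that introduces its head $u$. This move is the first descent, so its chord starts at a crossing of index $2$ on $\nu$. By \eqref{Eqn:Left}, the line of $y$ has $\varepsilon=-1$. We have a switch of kind S2.

\emph{Case 4: $u$ is an end of $z''$ only.} This is dual to Case 3, and gives a switch of kind S1 or S3.
\end{proof}

We will apply the theorem through two corollaries.

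\begin{corollary}\label{Cor:Single}
Let $(x,y)$ be an L1 chord with $j(x)=0$. Every route from $x$ to $y$ is a single regular excursion, with chord $(x,y)$ of kind L1.
\end{corollary}

\begin{proof}
The crossing $x$ is late. Decompose the route into excursions at its binding. By Theorem~\ref{Thm:Reading} and $(*)$, each is regular of kind L1 and adds $\phi(x)$ to the position. The total change is $\phi(x)$, so there is exactly one.
\end{proof}

\begin{corollary}\label{Cor:Escape}
Let $(x,y)$ be an L1 leaf, with $x$ on the line $\lambda$. A route starting at $y$ contains no crossing of $\lambda$, and does not visit any binding that $\lambda$ meets after $x$.
\end{corollary}

\begin{proof}
Put $\phi=\phi(x)$ and measure positions from those of $x$. By $(*)$, the successive crossings of the route at the binding of $x$ are $y=y_1,y_2,\ldots$. Here $y_k$ has index $1$, type $\tf$, position $k\phi$ and future sign $\phi$. In particular, the route never reaches $x$. It cannot reach an earlier crossing of $\lambda$ either, since it could then be prolonged along $\lambda$ to $x$.

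Let $X$ be the page entered by $x$. The route can enter $X$ from this binding only at some $y_k$ with $k\geq2$, and its first arc is then late. Apply Lemmas~\ref{Lem:Detour} and~\ref{Lem:Page} to the arcs it follows in $X$ before returning to the binding. They are reached by descents, possibly after an R2 junction. So they all lie in the half-plane of sign $\phi$ bounded by the edge of position $(k-1)\phi$. This half-plane does not contain the far end of the edge of position $0$, which is the next binding of $\lambda$. That binding separates $y$ from all later bindings of $\lambda$ in the tree.
\end{proof}

\section{Certificates, doubles, undecidability}\label{Sec:Undecidable}

Regular excursions follow the rules of the grammar, except that nothing so far enforces the guards. We will enforce a guard by a second excursion whose first width is the length to be tested. We begin with the arithmetic of this recursion.

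\subsection{A grammar that certifies its guards}

\begin{definition}\label{Def:Derivable}
The \emph{derivable} triples $(q,b,a)$ form the smallest set with the following properties.
\begin{enumerate}[(i)]
\item If $(0,0)\in q$, then $(q,0,0)$ is derivable.
\item Let $(q;q_1,q_2;U)$ be a rule, and let $(q_1,b,u)$ and $(q_2,v,a)$ be derivable. If the rule is guarded, assume also that $v\geq2$ and that $(\hat U_k,u+v+1+k,1)$ is derivable for $0\leq k\leq5$. Then $(q,b+1,a+1)$ is derivable.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Thm:Grammar}
There is a grammar with a state $H$ such that $N=\{b:(b,a)\in H\text{ for some }a\}$ is not recursive, and such that for each $b\in N$ some triple $(H,b,a)$ is derivable.
\end{theorem}

\begin{proof}
Call a relation $T$ on words \emph{tame} if related words differ in length by at most $1$, and if there are only finitely many distinct quotients
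\[
\{(w,w'):(wr,w'r')\in T\},\qquad |r|=|r'|.
\]
Take a Turing machine with undecidable halting problem. Let $\Theta$ be its one-step relation on configurations, extended by steps that erase a halted configuration one letter at a time. Then $\Theta$ is tame, and the set $\mathcal{H}$ of words from which the empty word can be reached is not recursive. We regard the letters as digits in a base $M\geq10$.

\emph{Encoding.} Let $\bar w$ be obtained from $w$ by replacing each digit $d$ with $M-1-d$. Let $\alpha(w)$ and $\beta(w)$ be the integers with expansions $1w$ and $1\bar w$, and put $S=\{3M^k-1:k\geq0\}$. Then
\begin{equation}\label{Eqn:Unique}
\alpha(w)+\beta(w')\in S\iff w=w'.
\end{equation}
Indeed, if both words have length $k$, the sum lies in $[2M^k,4M^k-2]$. The only element of $S$ in this interval is $3M^k-1$, and it is attained exactly when $w=w'$. If the lengths differ and the larger is $k$, the sum lies in $[M^k,2M^k+2M^{k-1}-2]$, which misses $S$.

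For $n\geq M^2$, write the expansion of $n$ as $dwr$, where $d$ is a non-zero digit and $|r|=2$. Put $w(n)=w$ and $i(n)=(d,r)$. These determine $n$, and $i(n)$ takes finitely many values. The relations
\[
\Sigma_{i,i'}=\{(w(n),w(n+1)):i(n)=i,\ i(n+1)=i'\}
\]
are tame, as are their inverses and $Z=\{(0^k,0^k):k\geq0\}$. Let $\mathcal{T}$ be the smallest family that contains these relations and $\Theta$ and is closed under
\[
T\mapsto T^{r,r'}=\{(\bar w,w'):(wr,w'r')\in T\},\qquad |r|=|r'|=2.
\]
Each member of $\mathcal{T}$ is a quotient of one of the initial relations, possibly with the first coordinate complemented. So $\mathcal{T}$ is finite.

\emph{States and rules.} The guards are $S+2$ and $S+3$. The corresponding states $\hat U_k$ are the sets $C_s=\{(3M^k+s,1):k\geq0\}$ for $1\leq s\leq7$. The other states are $\N^2$, the singletons $\{(b,a)\}$ with $b,a\leq M^5$, and the following sets, where $T\in\mathcal{T}$:
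\begin{align*}
[T]&=\{(\beta(w),\alpha(w')):(w,w')\in T\},\\
D_i&=\{(n-2,\alpha(w(n))+1):i(n)=i\},\\
D_{i,T}&=\{(n-1,\alpha(w')+1):i(n)=i,\ (w(n),w')\in T\},\\
E_i&=\{(\beta(w(n))+1,n-1):i(n)=i\},\\
H&=\{(\beta(w)+1,a):w\in\mathcal{H},\ a\geq1\}.
\end{align*}
Each row of the following table is a rule. In the guarded rows, \eqref{Eqn:Unique} forces the word in the second coordinate of $q_1$ to equal the word in the first coordinate of $q_2$.
\[
\begin{array}{c|c|c|c}
q&q_1&q_2&U\\ \hline
D_{i'}&D_i&[\Sigma_{i,i'}]&S+2\\
D_{i,T}&D_i&[T]&S+2\\
E_{i'}&[\Sigma_{i,i'}^{-1}]&E_i&S+2\\
{[T]}&D_{(1,\bar r),\,T^{r,r'}}&E_{(1,r')}&S+3\\
C_s&D_{(3,0s),\,Z}&\{(0,0)\}&\N\\
H&[\Theta]&H&S+2
\end{array}
\]
For the fourth row, note that $n=\beta(wr)$ has $i(n)=(1,\bar r)$ and $w(n)=\bar w$, while $n'=\alpha(w'r')$ has $i(n')=(1,r')$ and $w(n')=w'$.

\emph{Derivations.} First let $1\leq b,a\leq M^5$. Then $(q,b,a)$ is derivable for every state $q$ containing $(b,a)$. To see this, use induction and a free rule whose states $q_1,q_2$ are the singletons of $(b-1,\min(b-1,1))$ and $(\min(a-1,1),a-1)$.

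We claim that $(q,b,a)$ is derivable whenever $q$ heads one of the first five rows and $(b,a)\in q$. We use induction on $m=\max(b,a)$, and may assume $m>M^5$. By the definitions of the states, $(b,a)$ arises from pairs $(b-1,u)\in q_1$ and $(v,a-1)\in q_2$ by a rule in the corresponding row, with $u+v+1\in U$. The word $w$ encoded by $u$ satisfies $M^{|w|}\leq(m+2)/M$. So $u$, $v$ and $u+v+6$ are at most $3(m+2)/M+7$, which is less than $m$. In the guarded rows we also have $v\geq2$; in the first two this is because $w$ is non-empty. Hence all the triples required by Definition~\ref{Def:Derivable} are derivable by induction, and the claim follows.

The triple $(H,2,1)$, which corresponds to the empty word, is derivable. The last row and the claim now give, by induction on the length of a computation, a derivable triple $(H,\beta(w)+1,a)$ for each $w\in\mathcal{H}$. Finally, $N=\{\beta(w)+1:w\in\mathcal{H}\}$ is not recursive, since $\beta$ is computable and injective.
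\end{proof}

We fix this grammar, and with it the group $K$ and the lines. Only the existence of these finite data is needed.

\subsection{Certified jumps}

Let $x_0$ be a crossing of index $k\in\{0,\ldots,5\}$ on a line guarded by $U$. Let $x$ be the crossing $k$ arcs earlier, so that $j(x)=0$. A \emph{test} for $x_0$ is a matched L1 chord $(x,y)$ with state $\hat U_k$.

Define $\mathcal{G}$ to be the smallest directed graph on the set of crossings that contains the following edges.
\begin{enumerate}[(i)]
\item \emph{Ordinary edges}: the arcs of free lines, and the leaves starting on free lines.
\item \emph{Jumps}: an edge from $x_0$ to $y'$ whenever $x_0$ and $x'$ lie on one guarded line, $(x',y')$ and $(x',y'')$ are L1 leaves, $(x,y)$ is a test for $x_0$, and $\mathcal{G}$ has a path from $y''$ to $y$.
\end{enumerate}
Note that the definition of a jump does not assume that $x'$ comes after $x_0$.

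\begin{lemma}\label{Lem:Sound}
\begin{enumerate}[(i)]
\item For each jump on a line guarded by $U$, the crossing $x'$ comes $n$ arcs after $x_0$, for some $n\in U$. Hence every path in $\mathcal{G}$ expands to a route.
\item Let $x$ and $x'$ lie on one line, with $j(x)=0$. Let $(x,y)$ be an L1 chord with state $q$, and let $(x',y'')$ be an L1 leaf. If $\mathcal{G}$ has a path from $y''$ to $y$, then $x'$ comes $b\geq0$ arcs after $x$, and $(b,a)\in q$ for some $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (ii) for a path whose jumps all satisfy (i). Expand it to a route. By Corollary~\ref{Cor:Escape}, $x$ does not come after $x'$. Prefix the $b$ arcs from $x$ to $x'$ and the leaf $(x',y'')$. By Corollary~\ref{Cor:Single}, the result is a regular excursion with state $q$, and its first width is $b$.

The only edges of $\mathcal{G}$ leaving a guarded line are jumps. So each guarded apex line, at any depth of this excursion, is followed for a number of arcs that lies in its guard. By induction and the definition of a rule, the widths of each regular subexcursion lie in its state. This proves (ii) for such a path.

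Applying this to a test shows that a jump satisfies (i), provided that the jumps in its certifying path do. So (i) follows by induction on the construction of $\mathcal{G}$, and (ii) follows in general.
\end{proof}

\begin{lemma}\label{Lem:Complete}
Let $(q,b,a)$ be derivable. Let $x$ be a crossing of index $0$, and let $x'$ come $b$ arcs after it. Then there are a matched L1 chord $(x,y)$ with state $q$, an L1 leaf $(x',y'')$, and a path in $\mathcal{G}$ from $y''$ to $y$.
\end{lemma}

\begin{proof}
We first find $y$ on a free line. Choose an L1 shape $\sh$ whose first frame and index are those of the crossing preceding $x$. Such a shape exists, since the conditions in L1 and \eqref{Eqn:Left} only prescribe independent entries of the second frame. Take a line with tag $(\sh,(\N^2;q,\N^2;\N))$ and with the colour of $x$ at index $1$. It can be placed so that a crossing $y$ of index $1$ forms a matched L1 chord with $x$, and this chord has state $q$.

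It now suffices to prove the following, by induction on the derivation.
\begin{quote}
Every matched chord with state $q$ is the chord of a regular excursion with widths $(b,a)$, in which the part from the end of the first leaf to the end of the last leaf is the expansion of a path in $\mathcal{G}$.
\end{quote}
Indeed, for our chord $(x,y)$ the first leaf has kind L1 by Lemma~\ref{Lem:Apex}(ii), and the final $a$ arcs are ordinary edges.

If $(b,a)=(0,0)$, the chord is a leaf. Otherwise let $r$ be the last rule of the derivation, and let $\sh$ be the shape of the chord. Take the line $\nu$ with tag $(\sh,r)$ through the arc $\rho$ of Lemma~\ref{Lem:Apex}. Choose its colour $\gamma$ to be that of $x_1$ if $\sh$ is left, and that of $y_2$ if $\sh$ is right. Then $(x_1,y_1)$ and $(x_2,y_2)$ are both matched chords. For one this is the choice of $\gamma$, and for the other both colours are $(\sh,q)$. Induction gives regular excursions $W_1$ and $W_2$, and we form $\sigma W_1\rho W_2\tau$.

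It remains to consider the $u+v+1$ arcs along $\nu$ and the leaf that follows them. If $\nu$ is free, these are ordinary edges. If $\nu$ is guarded by $U$, then $v\geq2$, so this leaf has kind L1 by Lemma~\ref{Lem:Apex}(ii). Let $k$ be the index at which $\nu$ is entered. The triple $(\hat U_k,u+v+1+k,1)$ occurs earlier in the derivation. The lemma for that triple supplies the test, the leaf and the path needed to make these arcs and their leaf a jump.
\end{proof}

\subsection{The double}

Choose one line in each $K$-orbit of guarded lines, and let $K_1,\ldots,K_s$ be their stabilizers. Let $G$ be the double of $K$ along these subgroups. That is, $G$ is the fundamental group of the graph of groups with two vertex groups $K^+$ and $K^-$, both copies of $K$, and $s$ edges identifying the two copies of each $K_i$.

We use the following standard facts \cite{KM98,Sel01,CG05}. Finitely generated subgroups and free products of limit groups are limit groups. If $L$ is a limit group and $C$ is the centralizer of a non-trivial element, then $\langle L,t\mid[t,C]=1\rangle$ is a limit group. A limit group that does not contain $\Z^2$ is hyperbolic.

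\begin{lemma}\label{Lem:Limit}
The group $G$ is a hyperbolic limit group.
\end{lemma}

\begin{proof}
By Britton's lemma, $K$ is isomorphic to the subgroup of $\langle F,t\mid[t,c]=1\rangle$ generated by the conjugates $t^iFt^{-i}$ for $0\leq i<|V|$. So $K$ is a limit group.

By Lemma~\ref{Lem:Lines}, each $K_i$ is a centralizer, and no non-trivial element of $K_i$ is conjugate into $K_j$ for $j\neq i$. Hence $K_i$ remains a centralizer when the others are extended, and
\[
\hat G=\langle K,t_1,\ldots,t_s\mid[t_i,K_i]=1\rangle
\]
is a limit group. The kernel of the map $\hat G\to\Z/2$ that kills $K$ and sends each $t_i$ to $1$ splits as a graph of groups with two vertices and $2s$ edges. The group $G$ is the fundamental group of a subgraph with $s$ edges, so it is a limit group.

In the Bass--Serre tree of $K$, a non-trivial element fixes at most one binding. In that of $G$, it fixes at most one edge, by Lemma~\ref{Lem:Lines}. So in both trees a subgroup $\Z^2$ would fix a vertex, and hence it would embed in $F$. Therefore $G$ does not contain $\Z^2$.
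\end{proof}

Each vertex of the Bass--Serre tree of $G$ carries a \emph{positive} or a \emph{negative} copy of the book. The edges at a vertex correspond to the guarded lines of its book. An edge identifies the books at its two ends, carrying the corresponding line $\lambda$ to itself, and this family of identifications is $G$-equivariant. With an edge fixed, we write $x^+$ and $x^-$ for the two copies of a crossing $x$.

Let $\mathcal{D}$ be the directed graph whose vertices are the crossings of all these books, with the following edges.
\begin{enumerate}[(i)]
\item In each positive book, the ordinary edges. In each negative book, the ordinary edges reversed.
\item For each edge of the tree, each $x_0$ on its line $\lambda$, and each test $(x,y)$ for $x_0$, the edges $x_0^+\to y^-$ and $y^+\to x_0^-$.
\item For each edge of the tree, each $x'$ on its line $\lambda$, and all L1 leaves $(x',y')$ and $(x',y'')$, the edge $(y')^-\to(y'')^+$.
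\end{enumerate}
This description is unchanged if we reverse all edges and exchange the signs. The group $G$ acts freely on the vertices of $\mathcal{D}$, with finitely many orbits, and each vertex has finite degree. So the quotient of $\mathcal{D}$ is a finite automaton over $G$. In particular, for any vertices $y_1,y_2$, the set of $k\in G$ for which $\mathcal{D}$ has a path from $y_1$ to $ky_2$ is rational.

\begin{lemma}\label{Lem:Double}
Let $y_1,y_2$ be crossings of one positive book. Then $\mathcal{D}$ has a path from $y_1$ to $y_2$ if and only if $\mathcal{G}$ does.
\end{lemma}

\begin{proof}
We show by induction on the construction of $\mathcal{G}$ that each jump is realized by a path of $\mathcal{D}$ in positive books, and its reverse in negative books. For a jump from $x_0$ to $y'$, go from $x_0^+$ to $y^-$, follow the certifying path backwards to $(y'')^-$, and go to $(y')^+$. The negative case is symmetric.

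For the converse, add to $\mathcal{D}$ all jumps in positive books and all reversed jumps in negative books. Among the paths from $y_1$ to $y_2$ in the enlarged graph, choose one that changes book as few times as possible. We claim that it never does.

Otherwise its projection to the tree is a non-trivial closed walk. So it crosses some edge, stays in one book, and then crosses the same edge back. Let $\lambda$ be the line of this edge. By symmetry, we may assume that the book in question is positive. The path enters it by an edge $(y')^-\to(y'')^+$, where $(x',y'')$ is an L1 leaf with $x'$ on $\lambda$, and then follows a path of $\mathcal{G}$. This path expands to a route by Lemma~\ref{Lem:Sound}, so by Corollary~\ref{Cor:Escape} it does not end on $\lambda$.

The path therefore leaves by an edge $y^+\to x_0^-$, where $(x,y)$ is a test for a crossing $x_0$ of $\lambda$. But then there is a jump from $x_0$ to $y'$. Its reverse goes directly from $(y')^-$ to $x_0^-$, which contradicts the choice of path.
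\end{proof}

\begin{theorem}\label{Thm:Rational}
There are a rational subset $R$ of $G$ and an element $g\in G$ such that $\{m\geq0:g^m\in R\}$ is not recursive.
\end{theorem}

\begin{proof}
Fix a line in the book of $K^+$ and a crossing $x$ of index $0$ on it. Let $g$ generate the stabilizer of the line and translate it backwards, say by $\ell$ arcs. Let $H$ and $N$ be as in Theorem~\ref{Thm:Grammar}. Since $N$ is not recursive, there is $b_0$ with $0\leq b_0<\ell$ such that $\{m\geq0:b_0+m\ell\in N\}$ is not recursive. Let $x'$ be the crossing $b_0$ arcs after $x$.

There are finitely many L1 leaves $(x',y'')$, and finitely many matched L1 chords $(x,y)$ with state $H$. Let $R$ be the set of $k\in G$ such that $\mathcal{D}$ has a path from one of these $y''$ to one of the crossings $ky$. This is a finite union of rational sets, so it is rational.

By Lemma~\ref{Lem:Double}, $g^m\in R$ if and only if $\mathcal{G}$ has a path from some $g^{-m}y''$ to some $y$. The crossing $g^{-m}x'$ comes $b_0+m\ell$ arcs after $x$. By Lemmas~\ref{Lem:Sound} and~\ref{Lem:Complete} and Theorem~\ref{Thm:Grammar}, such a path exists if and only if $b_0+m\ell\in N$.
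\end{proof}

To pass from rational subsets to submonoids we use a device from \cite{LS08,LS10}, which records the states of an automaton in a free factor.

\begin{theorem}\label{Thm:Submonoid}
For some $r$, the hyperbolic limit group $G\ast F_r$ has a finitely generated submonoid with undecidable membership problem.
\end{theorem}

\begin{proof}
Take an automaton for $R$ with states $1,\ldots,r$, initial state $1$ and a single final state $r\neq1$. Let $F_r$ have basis $z_1,\ldots,z_r$. Let $P$ be generated by the elements $z_ikz_j^{-1}$, one for each transition from $i$ to $j$ with label $k$. If $k\in R$, then clearly $z_1kz_r^{-1}\in P$.

Conversely, write $z_1kz_r^{-1}$ as a shortest product of generators of $P$. Group the factors into maximal blocks that follow paths of the automaton. This gives
\[
(z_{i_1}k_1z_{j_1}^{-1})\cdots(z_{i_n}k_nz_{j_n}^{-1}),\qquad j_l\neq i_{l+1}.
\]
No block is trivial, by minimality, so none of the letters $z_i^{\pm1}$ cancels. Hence $n=1$, and $k\in R$. Thus $z_1g^mz_r^{-1}\in P$ if and only if $g^m\in R$, and Theorem~\ref{Thm:Rational} applies.
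\end{proof}

This answers Problem~\ref{Prob:Main}. It also shows that the subgroup algorithms of \cite{BM13} cannot be extended to submonoids, whichever non-elementary base group is chosen.

\begin{corollary}
Let $\Gamma$ be a non-elementary hyperbolic group. Some locally quasi-convex hyperbolic group discriminated by $\Gamma$ has a finitely generated submonoid with undecidable membership problem.
\end{corollary}

\begin{proof}
The group $\Gamma$ contains free groups of every finite rank, so it discriminates $G\ast F_r$. Hyperbolic limit groups are locally quasi-convex by \cite{Dah03}.
\end{proof}

\end{document}
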